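\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\cal#1{\mathcal{#1}}
\def\bb#1{\mathbb{#1}}
\def\lr#1{\left\langle #1\right\rangle}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Foliations and volume growth]{Metric Foliations on Nonnegatively Curved Manifolds of Large Volume Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Riemannian foliations of every complete $m$-manifold of nonnegative sectional curvature whose volume grows faster than $R^{m-1}$. Up to a product factor tangent to the leaves, they are the orbit foliations of generalized screw motions. The exponent is optimal. The flat case is the theorem of Gromoll--Walschap and Speran\c ca--Weil, of which we obtain an independent proof.
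\end{abstract}

\maketitle

\section{Introduction}

A smooth, non-singular foliation is called \textit{Riemannian}, or \textit{metric}, if every geodesic orthogonal to one leaf is orthogonal to all the leaves it meets. It is \textit{homogeneous} if its leaves are the orbits of a connected group of isometries. Classifications of such foliations usually concern a single, highly symmetric metric. Round spheres were treated by Gromoll--Grove \cite{gg}, Wilking \cite{wilking2001} and Lytchak--Wilking \cite{lw}. On Euclidean space, the work of Gromoll--Walschap \cite{gw1997,gw2001}, Florit--Goertsches--Lytchak--T\"oben \cite{fglt} and Speran\c ca--Weil \cite{sw} shows that the leaves are the orbits of generalized screw motions.

The Euclidean proof begins with the soul construction, which only needs nonnegative curvature. This suggests:

\vspace{0.2cm}
\noindent\textit{Question.} For which nonnegatively curved metrics does the classification hold?
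\vspace{0.2cm}

We give a sharp answer in terms of volume growth. No symmetry, upper curvature bound or closedness of leaves is assumed.

\begin{theoremA}
Let $M^m$ be a complete connected manifold with $\sec\ge0$ and
\begin{equation}\label{eq:growth}
\limsup_{R\to\infty}\frac{\vol B_R(o)}{R^{m-1}}=\infty .
\end{equation}
For every Riemannian foliation $\cal F$ of $M$ there are an isometric splitting $M=P\times\bb R^l\times\Sigma$ and a smooth homomorphism $\phi\colon\bb R^l\to\operatorname{Iso}(\Sigma)$, whose image fixes a point, such that the leaves of $\cal F$ are the sets
\[
P\times\{(v,\phi(v)x)~|~v\in\bb R^l\},\qquad x\in\Sigma .
\]
\end{theoremA}

Conversely, all these foliations are Riemannian. The theorem covers every nonnegatively curved manifold of Euclidean volume growth. In particular, if such a manifold is not a Riemannian product, it has no Riemannian foliation of dimension $0<k<m$. Together with \cite[Theorem 3(a)]{wilking2007}, the theorem also shows that the dual leaves of $\cal F$ are complete, as Wilking's conjecture predicts.

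For each $m\ge4$, the conclusion fails for a metric on $\bb R^m$ whose volume grows exactly like $R^{m-1}$ (Example \ref{ex:first}). We do not classify the foliations of all nonnegatively curved metrics on $\bb R^m$. For flows, however, no growth condition is needed:

\begin{theoremB}
Every one-dimensional Riemannian foliation of a complete contractible manifold with $\sec\ge0$ is homogeneous.
\end{theoremB}

This is false for two-dimensional leaves, even when one leaf is a Euclidean factor (Example \ref{ex:second}).

Section \ref{sec:plan} compares our argument with the Euclidean one and presents the two examples. The remaining sections carry out the four steps of the proof.

\section{The Euclidean proof and two obstructions}\label{sec:plan}

Throughout, $M^{n+k}$ is complete and connected with $\sec\ge0$, and $\cal F$ is a Riemannian foliation with connected leaves of dimension $k$. We may assume $n,k\ge1$. Write $A_XY=\frac12[X,Y]^v$ for the integrability tensor. We use the following standard fact (see \cite{gw,molino}): if $X$ is a basic field along a curve in a leaf, then the curve $\exp X$ also lies in a leaf. Hence the distance to a saturated set, that is, to a union of leaves, is constant on leaves.

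In Euclidean space, \cite{gw1997} produces an affine leaf $F$ and reduces the classification to showing that $A_XY$ is parallel along $F$ for basic $X,Y$. This is done in \cite{sw} by proving that $A_XY$ is a gradient, using \cite[Lemma 2.4]{gw2001} and O'Neill's equations. Its length is constant because the ambient curvature vanishes. Neither argument is available for a general metric. We proceed as follows:

\textbf{Step 1:} some leaf $F$ is totally convex.

\textbf{Step 2:} $M$ splits isometrically as $F\times\Sigma$.

\textbf{Step 3:} $A_XY$ has constant length along $F$.

\textbf{Step 4:} the leaves twist around $F$ by commuting rotations, at a constant rate.

\vspace{0.2cm}

Steps 1 and 4 hold on any contractible $M$, and their main input is topological. Volume growth enters Steps 2 and 3, where it removes two different obstructions. To exhibit them, note that $\|A_XY\|$ is constant along the leaves, for basic $X,Y$, both for homogeneous foliations and for those in Theorem A. We describe metrics by their duals, so that $Z^2$ denotes the quadratic form $\eta\mapsto\eta(Z)^2$ on covectors.

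\subsection{First obstruction}
The normal bundle of $F$ may have holonomy.

\begin{example}\label{ex:first}
Let $J_1,J_2$ be the rotation fields of the two factors of $\bb C^2$, and $J=J_1+J_2$. Add $J^2$ to the Euclidean dual metric. This Cheeger deformation \cite{cheeger} is the quotient of $\bb R\times\bb C^2$ by a screw motion, so $\sec\ge0$. The distance to the origin is $|z|$ and the volume density is $(1+|z|^2)^{-1/2}$. Thus the volume grows like $R^3$.

The map $z\mapsto z_2=x+iy$ is a Riemannian submersion onto the corresponding deformation of $\bb C$. The fields $X=\nabla x=\partial_x-yJ$ and $Y=\nabla y=\partial_y+xJ$ are basic. Along the leaf $z_2=0$ we have $A_XY=J_1$, which vanishes only at the origin. So the foliation is not of the form in Theorem A. Products with Euclidean spaces give examples for all $m\geq 4$.
\end{example}

\subsection{Second obstruction}
A quotient may have more symmetries than the total space, and one can divide by them again. This mechanism was used for compact Lie groups by Kerin--Shankar \cite{ks}.

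\begin{example}\label{ex:second}
Let $L_1,L_2,L_3$ be the standard basis of $\mathfrak{so}(3)$, regarded also as linear fields on $\bb R^3$. For small $\lambda>0$, the left-invariant dual metric $L_1^2+(1-\lambda^2)L_2^2+L_3^2$ on $SO(3)$ has positive curvature. The quotient $\Sigma=(SO(3)\times\bb R^3)/SO(3)$ is $\bb R^3$, with this expression added to the Euclidean dual metric. It has $\sec\ge0$, and $L_2$ is a Killing field.

The map $(t,x)\mapsto e^{\lambda tL_2}x$ is a Riemannian submersion from $\bb R\times\Sigma$ onto $\bb R^3$ with an $SO(3)$-invariant metric. Therefore
\[
\pi\colon\bb R^2\times\Sigma\to\bb R^3,\qquad \pi(s,t,x)=e^{sL_1}e^{\lambda tL_2}x,
\]
is a Riemannian submersion for a suitable metric on the target. Along the leaf $\bb R^2\times\{0\}$, formula \eqref{eq:A} below gives
\[
\|A_XY\|^2=\lr{L_1X,Y}^2+\lambda^2\lr{e^{sL_1}L_2e^{-sL_1}X,Y}^2 .
\]
This depends on $s$, so the foliation is inhomogeneous.
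\end{example}

\section{Some leaf is totally convex}\label{sec:leaf}

We start with a saturated version of the soul construction \cite{cg}, following the idea of \cite{gw1997}.

\begin{lemma}\label{lem:core}
Consider a Riemannian foliation of $M$, or the foliation given by a $C^1$ Riemannian submersion of $M$ with connected fibers. There is a closed, saturated, totally convex submanifold without boundary which lies within bounded distance of a leaf and is the image of a $1$-Lipschitz retraction of $M$.
\end{lemma}

\begin{proof}
Let $u$ be the distance to a leaf $L$. If $u$ is bounded, put $C=M$. Otherwise put
\[
b(x)=\lim_{t\to\infty}\big(t-d(x,\{u\ge t\})\big),\qquad C=\{b\le0\}.
\]
The function $b$ is $1$-Lipschitz, constant on leaves and zero on $L$. It is convex because $\sec\ge0$ \cite{wu}. If $u$ were unbounded on $C$, minimal geodesics from a fixed point of $L$ to the closures of distant leaves in $C$ would subconverge to a ray $\gamma\subset C$ with $u(\gamma(t))=t$. But then $b(\gamma(t))=t$. Thus, in both cases, $C$ is totally convex and saturated, and a fixed compact ball meets all its leaves.

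By \cite{cg}, $C$ is a manifold with boundary. Its boundary is saturated, as one sees in a foliation chart. If $\partial C\neq\emptyset$, the concave function $d(\partial C,\cdot)$ on $C$ is constant on leaves, so it attains its maximum. Replace $C$ by the maximum set, which has smaller dimension. After finitely many steps the boundary is empty.

At each step we passed to the maximum set of a concave function, the first being $-\max\{b,0\}$. Its gradient flow is $1$-Lipschitz and fixes that set. The flow lines are therefore bounded, and they converge to points of the set. The limit map is Sharafutdinov's retraction \cite{shara}. We compose these retractions.
\end{proof}

We use the following consequence of the Serre spectral sequence twice.
\begin{itemize}
\item[(T)] Let $N\to E\to W$ be a fibration such that $\pi_1(W)$ acts trivially on $H_*(N;\bb R)$. If the real homologies of $N$ and $W$ have top degrees $a,w<\infty$, then $H_{a+w}(E;\bb R)\ne0$.
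\end{itemize}
The next argument is in the spirit of \cite{fglt}.

\begin{prop}\label{prop:leaf}
If $M$ is contractible, the submanifold $F$ given by Lemma \ref{lem:core} for $\cal F$ is contractible and consists of a single leaf.
\end{prop}

\begin{proof}
As a retract of $M$, the manifold $F$ is contractible. Suppose that $\cal F|_F$ has codimension $q\ge1$. Let $G=SO(q)$ and let $\hat F\to F$ be the bundle of oriented orthonormal transverse frames. Then $\hat F\simeq G$.

Molino's structure theory \cite[Chapters 4 and 5]{molino} applies, since $F$ is complete. It says that the closures of the lifted leaves are the fibers $N$ of a $G$-equivariant fiber bundle $\hat F\to W$, and that each $N$ carries a Lie foliation with dense leaves. The structure algebra is abelian because $F$ is simply connected. Thus the foliation of $N$ is defined by $e$ pointwise independent closed $1$-forms, where
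\[
\dim W+e=\dim G+q .
\]
These forms are independent in cohomology, since a function constant on dense leaves is constant. Moreover, $W$ is compact, since a compact set meets all leaves in $F$.

The fibration $N\to\hat F\times_GEG\to W\times_GEG$ has contractible total space and connected fiber. Hence $W\times_GEG$ is simply connected, and $N$ is homotopy equivalent to its loop space. Multiplying $e$ suitable loops in $N$, we get a map $T^e\to N$ that pulls our forms back to a basis of $H^1(T^e;\bb R)$. So the top degree $a$ of $H_*(N;\bb R)$ is at least $e$.

The orientation system of $W$ and the fibration $\hat F\to W$ are both pulled back from $W\times_GEG$. Therefore $W$ is orientable and (T) applies. We obtain $\dim W+e\le\dim W+a\le\dim G$, contradicting $q\ge1$.
\end{proof}

\section{$M$ splits along $F$}\label{sec:split}

For compact $F$, the next lemma is Perelman's rigidity theorem \cite{perelman}. We need it for noncompact $F$, so we include a proof. It localizes Perelman's maximum principle, using the rays of $F$ to control the cutoff.

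\begin{lemma}\label{lem:perelman}
Let $F\subset M$ be a closed, totally convex submanifold without boundary, and $r\colon M\to F$ a $1$-Lipschitz retraction. Then:
\begin{enumerate}
\item $r$ is a $C^1$ Riemannian submersion, with fibers $r^{-1}(p)=\exp(\nu_pF)$;
\item if $X(t)$ is a parallel normal field along a geodesic $c$ of $F$, then $\exp X(t)$ is an $r$-horizontal geodesic covering $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is compact, let $b=0$. Otherwise let $b(p)=\lim_{t\to\infty}(t-d(p,\partial B^F_t(o)))$. This is a $1$-Lipschitz function on $F$ with compact sublevel sets, and from each point issues a ray along which it grows at unit rate. For a unit vector $v\in T_pF$ we have, as $t\downarrow0$,
\begin{equation}\label{eq:slope}
b(\exp tv)\le b(p)+t\max_\gamma\lr{\gamma'(0),v}+o(t),
\end{equation}
where $\gamma$ runs over the rays of $F$ from $p$. Indeed, if $\gamma_t$ is such a ray of unit growth from $\exp tv$, then $b(\exp tv)-b(p)\le d(p,\gamma_t(1))-1$. Now apply Toponogov's theorem and let the $\gamma_t$ subconverge.

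If $\gamma$ is a ray in $F$ and $X\in\nu_{\gamma(\tau)}F$, then $d(r(\exp X),\gamma(T))^2\le\|X\|^2+(T-\tau)^2$, again by Toponogov's theorem. Letting $T\to\infty$ gives
\begin{equation}\label{eq:outward}
d(\gamma(0),r(\exp X))\ge\tau .
\end{equation}

Fix $R$ and put $u(s,p)=R-5s-b(p)$ and $U_s=\{u(s,\cdot)>0\}$. These sets are relatively compact, decrease with $s$, and are eventually empty. For unit $X\in\nu_pF$, put $\delta(s,X)=d(p,r(\exp sX))$. We prove the following for all $s\ge0$:
\begin{itemize}
\item[$(*)$] If $p\in U_s$, then $\delta(s,X)=0$, and the Jacobi fields along $s'\mapsto\exp s'X$ with $J(0)\in T_pF$ and $J'(0)=0$ are parallel on $[0,s]$.
\end{itemize}
All the geodesics involved lie in a compact set. Choose $\varepsilon>0$ so small that Rauch's second comparison theorem applies to segments of length $\varepsilon$ starting there. We also require that, for $p\in U_0$, the ball $B^F_{4\varepsilon}(p)$ is strongly convex, the distance from any of its points is convex on it, and $\exp_p^{-1}$ is $2$-Lipschitz on it.

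Assume $(*)$ up to $s_1$, and let $s\in[s_1,s_1+\varepsilon]$. Over $U_{s_1}$ we have $\delta(s,\cdot)\le\varepsilon$, and Rauch's theorem gives $\|J(s)\|\le\|J(0)\|$. So $t\mapsto\exp sX(t)$ has speed at most $1$ whenever $X(t)$ is a parallel unit normal field along a unit speed geodesic in $U_{s_1}$. Define the continuous function
\[
\mu(s)=\max_{p,X}\ u(s,p)^+\,\delta(s,X),\qquad \mu(s_1)=0 .
\]
Suppose that $\mu(s)=u\delta>0$ is attained at $(p,X)$. Write $q=r(\exp sX)=\exp_p(-\delta v)$ with $\|v\|=1$, and set $\tau=\min\{u/2,\varepsilon\}$.

Let $\gamma$ be a ray of $F$ from $p$. Transport $X$ along it and put $q'=r(\exp sX(\tau))$. Since $u(s,\cdot)\ge u/2$ on $\gamma([0,\tau])$, maximality gives $d(q',\gamma(\tau))\le2\delta$. The speed bound and \eqref{eq:outward} give $d(q,q')\le\tau\le d(p,q')$. By convexity of $d(q',\cdot)$, the vector $Z=\exp_p^{-1}q'$ satisfies $\lr{Z,v}\le0$. As $\|Z-\tau\gamma'(0)\|\le4\delta$, we conclude that
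\begin{equation}\label{eq:angle}
\lr{\gamma'(0),v}\le4\delta/\tau .
\end{equation}

Now transport $X$ along $c(t)=\exp_p tv$ and put $\lambda=\tau/\delta$. By \eqref{eq:slope} and \eqref{eq:angle}, or trivially if $F$ is compact,
\[
u(s-h,c(\lambda h))\ge u+h-o(h)\qquad\text{as } h\downarrow0.
\]
The partial derivatives of $(s,t)\mapsto\exp sX(t)$ are orthogonal and have length at most $1$. Also $d(q,c(\lambda h))=\delta+\lambda h$. Since $r$ is $1$-Lipschitz,
\[
\delta(s-h,X(\lambda h))\ge\delta+\lambda h-h\sqrt{1+\lambda^2}-o(h)\ge\delta\Big(1-\frac h{2\tau}\Big)-o(h).
\]
Multiplying, and using $u/2\tau\le1+u/2\varepsilon$, we get $\mu(s-h)\ge\mu(s)(1-h/2\varepsilon)-o(h)$. Gronwall's inequality yields $\mu=0$ on $[s_1,s_1+\varepsilon]$. Thus $r(\exp sX(t))=c(t)$ for all geodesics $c$ in $U_s$, which forces $\|J(s)\|\ge\|J(0)\|$. By the equality case of Rauch's theorem, $J$ is parallel. This proves $(*)$ by induction.

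Letting $R\to\infty$, we see that $r\circ\exp$ is the projection of $\nu F$ and that $\exp X(t)$ has the same speed as $c$. Hence $r$ is a submetry, and so a $C^1$ Riemannian submersion by \cite{bg}. The curve $\exp X(t)$ is horizontal and locally minimizing, since its image under $r$ is a geodesic of the same speed.
\end{proof}

The idea that normal holonomy costs volume growth is due, for souls, to Schroeder--Strake \cite{ss} and Tapp \cite{tapp}. To apply it to the noncompact leaf $F$, we run the soul construction a second time, now for the fibers of $r$.

\begin{prop}\label{prop:split}
Assume \eqref{eq:growth}. Then $M$ is contractible and splits isometrically as $F\times\Sigma$, where $F\times\{o\}$ is a leaf. Moreover,
\begin{equation}\label{eq:growthS}
\limsup_{R\to\infty}R^{1-n}\vol B^\Sigma_R(o)=\infty .
\end{equation}
\end{prop}

\begin{proof}
If $C\ni o$ is a closed, totally convex submanifold without boundary and of codimension $j$, the Heintze--Karcher inequality \cite{hk} gives
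\begin{equation}\label{eq:HK}
\vol B^M_R(o)\le \mathrm{const}\cdot R^j\vol B^C_{2R}(o).
\end{equation}
Thus the soul of $M$ is a point, and $M$ is contractible. Let $F$ be the leaf from Proposition \ref{prop:leaf} and $r$ the retraction onto it.

Apply Lemma \ref{lem:core} to the fibers of $r$. We get a totally convex submanifold $\Sigma=r^{-1}(S)$, with $S$ compact, and a $1$-Lipschitz retraction $\sigma\colon M\to\Sigma$. The set $S=\Sigma\cap F$ is a closed manifold, being an intersection of totally geodesic submanifolds. It is also a retract of $M$. Hence it is a point $o$, and $T_o\Sigma=\nu_oF=\bb R^n$. Now \eqref{eq:growthS} follows from \eqref{eq:HK}.

We claim that $\nu F$ has trivial holonomy. Otherwise, some broken geodesic loop at $o$ has holonomy $\Phi_1\ne I$. Contract it through broken geodesic loops of length at most $\ell$, with holonomies $\Phi_s$ and $\Phi_0=I$. By Lemma \ref{lem:perelman}(2),
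\[
d(\exp X,\exp\Phi_sX)\le\ell,\qquad X\in\bb R^n.
\]
Horizontal lifts of geodesics are unique, so $\exp X=\exp X'$ if and only if $\exp\Phi_sX=\exp\Phi_sX'$. Hence $\Phi_s$ preserves the set
\[
\cal S=\{X\in\bb R^n~|~d(o,\exp X)=\|X\|\},
\]
on which $\exp$ is $1$-Lipschitz by Toponogov's theorem.

Since $\Phi_1\in SO(n)$ is nontrivial, there are a $2$-plane $E$ and $0<a\le\frac12$ such that $\|\Phi_1X-X\|\ge a\|X^E\|$, where $X^E$ is the projection to $E$. Take a maximal $(2\ell+2)$-separated set $\{\exp X_j\}$ in $B_R^\Sigma(o)$, with $X_j\in\cal S$ and $R\geq1$. The paths $s\mapsto\Phi_sX_j$ are at mutual distance at least $2$. Stop the $j$-th path when it first reaches distance $a\|X_j^E\|$ from $X_j$, and let $V_j$ be its open $1$-neighborhood. The sets $V_j$ are disjoint, and
\[
\vol V_j\ge \mathrm{const}\cdot(1+\|X_j^E\|),\qquad 1+\|Y^E\|\le2(1+\|X_j^E\|)\quad\text{for }Y\in V_j .
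\]
The number of points $X_j$ is therefore at most a constant times
\[
\int_{\|Y\|\le R+1}\frac{dY}{1+\|Y^E\|}=O(R^{n-1}).
\]
Bishop's inequality gives $\vol B_R^\Sigma(o)=O(R^{n-1})$, contradicting \eqref{eq:growthS}. This proves the claim.

Each $X\in\nu_oF$ thus extends to a parallel field $y\mapsto X^y$ on $F$. By Lemma \ref{lem:perelman}, the smooth map $y\mapsto\exp X^y$ is a $1$-Lipschitz section of $r$, so it preserves distances. Its image is a complete, totally geodesic, $r$-horizontal submanifold through $x=\exp X$. It therefore equals $\exp(\nu_x\Sigma)$, which is $\sigma^{-1}(x)$ by Lemma \ref{lem:perelman} applied to $\sigma$. Hence $\ker dr$ and $\ker d\sigma$ are orthogonal complements, and $(r,\sigma)\colon M\to F\times\Sigma$ is a local isometry. It is an isometry, since $M$ is complete and the target is contractible.
\end{proof}

\section{$A_XY$ has constant length}\label{sec:length}

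Suppose now that $M=F\times\Sigma$ is contractible and that $F\times\{o\}$ is a leaf. We write $o$ for the base points of both factors, and $\exp$ for the exponential map of $\Sigma$ on $T_o\Sigma=\bb R^n$.

Since $F$ is simply connected, there is a smooth map $g\colon F\to SO(n)$, with $g(o)=I$, such that the basic fields along $F\times\{o\}$ are $y\mapsto g(y)^{-1}X$ for $X\in\bb R^n$. We denote such a field by $X$ as well. With $\omega=dg\,g^{-1}$, we have
\begin{equation}\label{eq:A}
\lr{A_XY,w}=-\lr{\nabla_wX,Y}=\lr{\omega(w)X,Y},\qquad w\in TF .
\end{equation}
Put $Q_y(X,Y)=\|A_XY\|^2(y)$.

Each graph $\{(y,\exp g(y)^{-1}X)~|~y\in F\}$ is a closed $k$-dimensional submanifold contained in a leaf, so it is a leaf. Thus every leaf meets each slice $\{y\}\times\Sigma$ exactly once, and transversally. Sliding along the leaves to the slice over $o$ defines a Riemannian submersion $\pi\colon M\to B$, where $B$ is $\Sigma$ with another complete metric. The maps $\pi_y=\pi(y,\cdot)$ are diffeomorphisms, and
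\begin{equation}\label{eq:pi}
\pi_y\circ\exp=\exp\circ\, g(y).
\end{equation}
In particular, $g(y)$ preserves the set of regular points of $\exp$.

For a regular point $X$ and any $Y\in\bb R^n$, let $\eta$ be the covector at $\exp X$ with $\eta\circ d\exp_X=\lr{Y,\cdot}$. Denote its squared norms in $\Sigma$ and in $B$ by $\kappa(X,Y)$ and $\kappa_B(X,Y)$. Splitting $\pi^*\eta$ into its two components and using \eqref{eq:pi}, we obtain
\begin{equation}\label{eq:main}
\kappa_B(X,Y)=\kappa\big(g(y)^{-1}X,g(y)^{-1}Y\big)+Q_y(X,Y).
\end{equation}
Near the origin, $\kappa(X,Y)=\|Y\|^2+\frac13\mathrm{Rm}_\Sigma(X,Y,Y,X)+O(\|X\|^3)$. Take the terms of order two in \eqref{eq:main} and sum over an orthonormal basis. This shows that
\begin{equation}\label{eq:trace}
\|\omega_y\|^2=\sum_{a,b}Q_y(e_a,e_b)\quad\text{does not depend on }y.
\end{equation}

We will see that any variation of $Q$ makes the Jacobian of $\exp$ decay. The next lemma turns this into a loss of one full power of $R$.

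\begin{lemma}\label{lem:integrable}
Let $\rho\neq0$ be an algebraic curvature tensor on $\bb R^n$ with zero scalar curvature. Denote by $\rho_X$ the quadratic form $Y\mapsto\rho(X,Y,Y,X)$, and by $\|\rho_X\|$ its maximal absolute value on unit vectors. Then $X\mapsto\|\rho_X\|^{-1}$ is locally integrable.
\end{lemma}

\begin{proof}
Dividing by the nullity space, we may assume that $\rho(X,\cdot,\cdot,\cdot)\ne0$ for $X\ne0$. Then $n\ge3$, because the scalar curvature vanishes. Our function is homogeneous of degree $-2>-n$, so it suffices to work near a point $X_0\ne0$ with $\rho_{X_0}=0$.

Suppose that the differential of $X\mapsto\rho_X$ at $X_0$ has rank at most one. Then $\rho(X_0,Y,Y,Z)=\alpha(Z)\beta(Y)$ with $\alpha$ linear and $\beta$ quadratic. Setting $Z=Y$ gives $\alpha=0$ or $\beta=0$. So $\rho(X_0,\cdot,\cdot,\cdot)$ is totally skew, hence zero by the Bianchi identity, a contradiction.

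Consequently, two coefficients $x_1,x_2$ of $\rho_X$ are part of a coordinate system at $X_0$. There $\|\rho_X\|^{-1}\le \mathrm{const}\cdot(x_1^2+x_2^2)^{-1/2}$, which is integrable.
\end{proof}

\begin{prop}\label{prop:length}
If \eqref{eq:growthS} holds, then $Q_y$ does not depend on $y$.
\end{prop}

\begin{proof}
Let $y\colon[-1,1]\to F$ be a smooth curve. Since $Q_y(X,Y)$ is a quadratic form in $X\wedge Y$, there is an algebraic curvature tensor $\rho$ with
\[
\rho_X(Y)=\tfrac d{ds}\big|_{s=0}Q_{y(s)}(X,Y).
\]
Its scalar curvature vanishes by \eqref{eq:trace}. Suppose $\rho\neq0$.

Fix a regular point $X\neq0$ and a unit vector $Y$. By \eqref{eq:main}, the positive function
\[
\varphi(s)=\kappa\big(g(y(s))^{-1}X,g(y(s))^{-1}Y\big)
\]
satisfies $\varphi'(0)=-\rho_X(Y)$ and $|\varphi'|,|\varphi''|\le C\|X\|^2$, with $C$ independent of $X$ and $Y$. Taylor's formula at $s=-\varphi'(0)/(C\|X\|^2)$ gives
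\[
\rho_X(Y)^2\le2C\|X\|^2\varphi(0).
\]
So the smallest singular value of $d\exp$ at $g(y(0))^{-1}X$ is at most $\sqrt{2C}\,\|X\|/\|\rho_X\|$. Before the cut locus, all singular values are at most $1$ by Rauch's theorem. Therefore
\[
\vol B_R^\Sigma(o)\le\sqrt{2C}\int_{\|X\|\le R}\frac{\|X\|}{\|\rho_X\|}\,dX
=\sqrt{2C}\,R^{n-1}\int_{\|X\|\le1}\frac{\|X\|}{\|\rho_X\|}\,dX .
\]
The last integral is finite by Lemma \ref{lem:integrable}. This contradicts \eqref{eq:growthS}.
\end{proof}

For flows, a Riccati equation replaces the volume estimate. The homogeneity of Riemannian submersions with one-dimensional fibers from a product $\bb R\times S^2$ was proved by Gromoll--Tapp \cite[Lemma 2.1]{gt}.

\begin{prop}\label{prop:flow}
If $F=\bb R$, then $Q_t$ does not depend on $t\in\bb R$.
\end{prop}

\begin{proof}
Let $Z_t=(\partial_t\pi_t)\circ\pi_t^{-1}$. On $T^*B$, consider the functions $H(\eta)=\|\eta\|^2$, $h_t(\eta)=\|\pi_t^*\eta\|^2$ and $\zeta_t(\eta)=\eta(Z_t)$. Since $\pi$ is Riemannian, $H=h_t+\zeta_t^2$.

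The lift $\hat Z_t$ of $Z_t$ to $T^*B$ is the Hamiltonian field of $\zeta_t$. With dots denoting $t$-derivatives, $\dot h_t=-\hat Z_th_t$. Thus $2\zeta_t\dot\zeta_t=\hat Z_th_t=\hat Z_tH=2D\zeta_t$, where $-D$ generates the geodesic flow of $B$. Differentiating once more in $t$, we have
\[
D\zeta_t=\zeta_t\dot\zeta_t,\qquad D\dot\zeta_t=\dot\zeta_t^2+\zeta_t\ddot\zeta_t .
\]
Fix $t$. By the first equation, the set $\{\zeta_t=0\}$ is invariant under the complete field $D$. By the second, $\dot\zeta_t$ solves $f'=f^2$ on all of $\bb R$ along each orbit in this set, so it vanishes there. Hence $\dot Z_t$ is pointwise a multiple of $Z_t$.

Put $K=\omega(\partial_t)$. By \eqref{eq:pi}, in normal coordinates near $o$ the field $Z_t$ is $X\mapsto KX$. So $\dot KX\in\bb R\,KX$ for every $X$, which implies $\dot K\in\bb R\,K$. Since $\|K\|$ is constant by \eqref{eq:trace}, we get $\dot K=0$.
\end{proof}

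\section{The twisting is abelian}\label{sec:abelian}

We keep the setting of Section \ref{sec:length}. The constancy of $Q$ does not determine the inner products $\lr{A_XY,A_ZW}$. It does, however, turn each map $y\mapsto g(y)x$ into a Riemannian submersion, and the contractibility of $F$ restricts its image.

\begin{prop}\label{prop:abelian}
Suppose that $Q_y$ does not depend on $y$. Then there are an abelian subalgebra $\mathfrak a\subset\mathfrak{so}(n)$, an inner product on it, and an isometric splitting $F=P\times\mathfrak a$ such that $g(p,v)=e^v$. In particular, $A_XY$ is parallel along $F$.
\end{prop}

\begin{proof}
Let $w_1,\dots,w_k$ be an orthonormal basis of $T_oF$ and put $K_i=\omega(w_i)$. Let $\Gamma\subset SO(n)$ be the connected Lie subgroup generated by the $K_i$. For $X\in\bb R^n$, define $E_X\colon\bb R^k\to\bb R^n$ by $E_Xu=\sum u_iK_iX$.

Fix $x\in\bb R^n$ and put $f(y)=g(y)x$. By \eqref{eq:A} and the hypothesis,
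\[
\|df_y^*Y\|^2=Q_y(f(y),Y)=Q_o(f(y),Y)=\|E_{f(y)}^*Y\|^2 .
\]
Hence $df_y$ and $E_{f(y)}$ have the same image $\cal D_{f(y)}$, and they induce the same quotient inner product on it.

We first show that $f$ is a Riemannian submersion onto $\Gamma x$. The gradient $df^*Y$ of $\lr{f,Y}$ is bounded, hence complete. It is $f$-related to the field $V_Y(X)=E_XE_X^*Y$. So the flows of the $V_Y$ preserve the set $f(F)$ and the family of subspaces $\cal D=\operatorname{im}df$ along it, and the $V_Y$ span $\cal D$. By Sussmann's orbit theorem \cite{sussmann}, the orbits of the group generated by these flows partition $f(F)$ into weakly embedded submanifolds with tangent spaces $\cal D$. The linear fields $K_i$ are tangent to these orbits.

The image under $f$ of a smooth path solves an equation $\dot X=\sum u_i(t)K_iX$ with bounded measurable coefficients. By uniqueness of solutions, it stays in one orbit. Thus $f(F)$ is a single orbit $O$, and $f\colon F\to O$ is a Riemannian submersion for the inner products above. In particular $O$ is complete. The fields $K_i$ span $TO$ and have length at most $1$, so they are complete on $O$. Hence $O=\Gamma x$.

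Next we show that $\Gamma$ is abelian. Its universal cover is $\Gamma_s\times\bb R^j$, with $\Gamma_s$ compact and semisimple, and it acts transitively on the universal cover $\tilde O$. Thus $\tilde O$ is a bundle over a vector space whose fibers are the $\Gamma_s$-orbits. So it is homotopy equivalent to such an orbit, which is a closed simply connected manifold. On the other hand, the lift $F\to\tilde O$ of $f$ is a Riemannian submersion from a complete manifold, hence a fiber bundle, and $F$ is contractible. By (T), the $\Gamma_s$-orbits are points. As $x$ was arbitrary, $\Gamma_s$ acts trivially on $\bb R^n$. Hence the $K_i$ commute.

Let $\mathfrak a$ be their span, with the quotient inner product given by $u\mapsto\sum u_iK_i$. For $x$ in a dense set, the map $K\mapsto Kx$ is injective on $\mathfrak a$. For such $x$, the map $K\mapsto e^Kx$ is a Riemannian covering $\mathfrak a\to O$. So $f$ lifts to a Riemannian submersion $\theta\colon F\to\mathfrak a$ with $\theta(o)=0$ and $d\theta(w_i)=K_i$.

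Each orthonormal coordinate of $\theta$ has unit gradient. Its Hessian solves the Riccati equation along entire geodesics, so it vanishes because $\sec\ge0$. Therefore $\theta$ is the projection of an isometric splitting $F=P\times\mathfrak a$. It is determined by its value and differential at $o$, so it does not depend on $x$. Thus $g(y)x=e^{\theta(y)}x$ for a dense set of $x$, and $g=e^\theta$. The last assertion follows from \eqref{eq:A}, since $\omega=d\theta$.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
In Theorem A, Propositions \ref{prop:split} and \ref{prop:length} show that $M=F\times\Sigma$ and that $Q$ is constant. In Theorem B, the leaf given by Proposition \ref{prop:leaf} is a line. So $M=\bb R\times\Sigma$ by the splitting theorem, and $Q$ is constant by Proposition \ref{prop:flow}.

In both cases, Proposition \ref{prop:abelian} gives $F=P\times\bb R^l$ and $g(p,v)=e^v$, where $\bb R^l=\mathfrak a$. By \eqref{eq:main}, every $g(y)$ preserves $\kappa$. By \eqref{eq:pi}, the diffeomorphism $\pi_y$ then preserves the metric of $\Sigma$ on a dense set, hence everywhere. So $\pi_{(p,v)}^{-1}$ is the isometry of $\Sigma$ that fixes $o$ and has differential $e^{-v}$ there. It does not depend on $p$, and it defines a smooth homomorphism $\phi\colon\bb R^l\to\operatorname{Iso}(\Sigma)$. The leaves are
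\[
\pi^{-1}(x)=P\times\{(v,\phi(v)x)~|~v\in\bb R^l\},
\]
which proves Theorem A. If $k=1$, they are the orbits of a screw motion or of the translations of $\bb R\times\Sigma$. This proves Theorem B.
\end{proof}

\end{document}
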